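# Pósa's conjecture for large digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pósa conjectured that every $n$-vertex graph with minimum degree at least $2n/3$ contains the square of a Hamilton cycle. Treglown asked whether the same holds for digraphs, with the minimum semi-degree in place of the minimum degree. We show that it does for all sufficiently large $n$: if every in-degree and every out-degree is at least $2n/3$, then the digraph contains the square of a directed Hamilton cycle. The bound is best possible for every $n$. The proof combines absorption and an extremal analysis with a new inequality for bicliques in the complement.

## 1 Introduction

Our digraphs have no loops and at most one arc in each direction between two vertices. The *minimum semi-degree* $\delta^0(D)$ is the least in-degree or out-degree in $D$. The *$k$th power* of a directed cycle $v_1\dots v_n$ has the arcs $v_iv_{i+j}$ for $1\le j\le k$, with indices modulo $n$. The second power is called the *square*.

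Pósa (for $k=2$) and Seymour conjectured that an $n$-vertex graph with minimum degree at least $kn/(k+1)$ contains the $k$th power of a Hamilton cycle. Komlós, Sárközy and Szemerédi [9, 10] proved this for large $n$. The directed version of the case $k=1$ is Ghouila-Houri's theorem [6], and directed versions of the Hajnal–Szemerédi theorem were proved in [4, 17]. The directed problem for higher powers goes back to Treglown [16]; see also [5, 18].

**Problem 1.1.** Does every $n$-vertex digraph $D$ with $\delta^0(D)\ge kn/(k+1)$ contain the $k$th power of a Hamilton cycle?

DeBiasio, Han, Lo, Molla, Piga and Treglown [5] showed that minimum *total* degree $(8/5+o(1))n$ forces the square of a Hamilton cycle. Wang, Wei and Yan [18] recently determined the exact total degree threshold. These results show that semi-degree $(4/5+o(1))n$ suffices. In a related setting, collections of undirected graphs with a prescribed colour pattern, Heath, Hyde, Morrison and Ogden [8] obtained the constant $3/4$ for squares. We know of no published proof that semi-degree $(2/3+o(1))n$ suffices. We answer Problem 1.1 exactly for $k=2$ and large $n$.

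**Theorem 1.2.** *There is an $n_0$ such that every digraph $D$ on $n\ge n_0$ vertices with $\delta^0(D)\ge 2n/3$ contains the square of a Hamilton cycle.*

The bound is sharp. Deleting all arcs inside a set of $\lfloor n/3\rfloor+1$ vertices from the complete digraph leaves semi-degree $\lceil 2n/3\rceil-1$ and no square of a Hamilton cycle. For symmetric digraphs, Theorem 1.2 is the theorem of [9].

### 1.1 Reformulation of Theorem 1.2

We work with the complement. Let $H$ be the set of ordered pairs of vertices that are not arcs, including the pairs $(v,v)$. The hypothesis says that $|H^+(v)|,|H^-(v)|\le\lfloor n/3\rfloor$ for all $v$. The difficult digraphs are those in which $H$ almost contains $A\times C$ for two sets of size about $n/3$. These two sets need not coincide.

Write $e(X,Y)$ for the number of arcs from $X$ to $Y$. A pair $(U,W)$ of vertex sets is *$\gamma$-solid* if $e(X,Y)\ge\gamma n^2$ whenever $X\subseteq U$ and $Y\subseteq W$ both have at least $(1/3-\gamma)n$ vertices.

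**Definition 1.3.** A digraph on a set $V$ of $n$ vertices is *$(\alpha,\gamma)$-stable* if its minimum semi-degree is at least $(2/3-\alpha)n$ and one of the following holds.

- **(N1)** $(V,V)$ is $\gamma$-solid.
- **(N2)** There are sets $A,C$ of size $(1/3\pm\alpha)n$ with $e(A,C)\le\alpha n^2$ and $|A\setminus C|\ge\gamma n$, such that $(V\setminus A,V\setminus C)$ is $\gamma$-solid.

In a sequence of digraphs with $n\to\infty$, a *hole* is a choice of sets $A,C$ of size $n/3+o(n)$ with $e(A,C)=o(n^2)$. The sequence is *extremal* if one of the following holds.

- **(EX1)** There is a hole $(A_1,A_1)$, and $(V\setminus A_1,V\setminus A_1)$ is $\gamma$-solid for a fixed $\gamma>0$.
- **(EX2)** There are holes $(A_1,C_1)$ and $(A_2,C_2)$ with $A_1\cap A_2=C_1\cap C_2=\emptyset$.

### 1.2 Sketch of the proof

We adopt the strategy that Cheng, Li, Sun and Wang [3] used for equitable colourings. They pass between a graph and its complement, and treat the non-extremal case by an absorbing lemma and an almost cover lemma. In the extremal case they cover the atypical vertices of a good partition by small structures, using matchings inside overfull parts.

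**Non-extremal case.** Absorption is due to Rödl, Ruciński and Szemerédi [14]. As in [7, 12], we verify connectivity, a fractional tiling and a lattice condition.

The fractional tiling is the main obstacle. In a graph a triangle can be traversed repeatedly, but a transitive triangle cannot, so triangle tilings do not help. Instead we define a potential on sets of arcs and show that it grows when square walks are extended by one step. This rests on Lemma 2.3. The step-by-step viewpoint was suggested by the work of Cambie and Cames van Batenburg [2] on graphs of bounded pathwidth.

**Extremal case.** Each vertex receives an in-class and an out-class, which determine almost all of its arcs. We balance the classes using arcs inside the holes, write down a cyclic pattern, and fill it with vertices.

### 1.3 Organization

Section 2 collects the tools. Section 3 reduces Theorem 1.2 to the non-extremal case, proved in Section 4, and the extremal case, proved in Sections 5–7. Section 8 contains concluding remarks.

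## 2 Notation and Preliminaries

### 2.1 Notation

We write $u\to v$ if $uv$ is an arc, and $N^\pm(v)$ for the out- and in-neighbourhood. A *square walk* is a sequence of vertices in which each term sends an arc to the next two. *Closed square walks* are defined cyclically, and a *square path* is a square walk without repeated vertices. A walk goes *from $ab$ to $yz$* if these are its first two and last two terms.

If a walk contains two consecutive terms of a closed walk $W$, we may *splice in* $W$. This keeps the ends and adds the multiplicity vector $\mathbf 1_W$. As usual, $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

### 2.2 Preliminaries

An $N$-vertex digraph is a *robust $(\nu,\tau)$-outexpander* if, for every set $S$ with $\tau N<|S|<(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ in-neighbours in $S$.

**Theorem 2.1** (Kühn, Osthus and Treglown [11]). *Let $1/N\ll\nu\le\tau\ll\eta<1$. Every $N$-vertex robust $(\nu,\tau)$-outexpander with minimum semi-degree at least $\eta N$ has a Hamilton cycle.*

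The next lemma is a switching argument in the manner of Sauer and Spencer [15]. Suppose that some of $n$ cyclically ordered positions are occupied by distinct vertices of $D$, and that the empty positions are labelled. Suppose that the unused vertices are divided into classes, one for each label, each as large as the number of positions with that label. A *completion* fills the empty positions according to their labels. A pair $(u,v)$ is *relevant* if some completion puts $v$ one or two places after $u$, with at least one of the two in a position that was empty.

**Lemma 2.2.** *Suppose that every vertex lies in at most $b$ relevant non-arcs, and that every class has more than $8b+5$ vertices. Then some completion uses no relevant non-arc.*

*Proof.* Take a completion using the fewest relevant non-arcs, and suppose that one of them meets the formerly empty position $x$. At most five positions lie within distance two of $x$. For at most $8b$ other positions $y$ with the same label, exchanging the vertices at $x$ and $y$ leaves a non-arc at $x$ or $y$. Any remaining $y$ gives a better completion. ∎

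### 2.3 Bicliques

Let $V$ be a finite set and $m>0$. Put $\|X\|=|X|/m$ and $\int_X g=m^{-1}\sum_{x\in X}g(x)$. Assume that $\|V\|\le3$, and that $H\subseteq V\times V$ is non-empty with $\|H^\pm(v)\|\le1$ for all $v$.

A *biclique* is a pair $(G,K)$ of non-empty sets with $G\times K\subseteq H$. Its *slack* is $2-\|G\|-\|K\|\ge0$. For non-empty $G$ let $K(G)=\bigcap_{x\in G}H^+(x)$, and call $G$ a *side* if $K(G)\neq\emptyset$. Put $h(X,Y)=|H\cap(X\times Y)|/m^2$.

**Lemma 2.3.** *Let $s$ be the least slack of a biclique. Let $\|X\|=2+e$ and $\|Y\|=2+u$ with $e,u>0$, and put $\nu=h(X,Y)-2-eu$.*

*Suppose that some vertices $y\in Y$ are assigned a biclique with first set $G_y\subseteq X$, and some vertices $x\in X$ are assigned a biclique with second set $K_x\subseteq Y$. Let $G_y$ and $K_x$ be empty for the other vertices. Suppose that every $(x,y)\in(X\times Y)\setminus H$ has $x\in G_y$ or $y\in K_x$.*

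*If $\sigma$ is the sum of the assigned slacks divided by $m$, then $\sigma\ge2\nu+s^2/3$.*

*Proof.* Since $h(X,Y)\le\min\{\|X\|,\|Y\|\}$, we have
$$\nu\le\min\{e(1-u),\,u(1-e)\}\le\min\{e,u,1/4\}.$$
Define the *excess* of an assigned biclique as its slack minus $s\|G_y\|$, or minus $s\|K_x\|$, as appropriate. It is non-negative. Let $E_Y$ and $E_X$ be the integrals of the excess over $Y$ and $X$. The sets $G_y$ and $K_x$ cover $(X\times Y)\setminus H$, so
$$\sigma\ge s(2+2e+2u-\nu)+E_X+E_Y.\tag{2.1}$$

Fix a biclique $(A,C)$ of slack $s$. Put $a=1-\|A\|$, $c=1-\|C\|$ and $d=\|A\setminus X\|$, so that $s=a+c$. Put
$$\xi=\|X\setminus A\|-1=e+a+d,\qquad \eta=\|Y\setminus C\|-1.$$
Every $y\in C$ has $\|H^-(y)\cap X\|\le1-d$, and hence
$$\nu\le u(1-e)-d\,\|C\cap Y\|.\tag{2.2}$$

**Case 1.** $\xi\ge1$ or $\eta\ge1$.

By symmetry assume $\xi\ge1$. As $\|C\cap Y\|\ge u-c$, (2.2) gives $\nu\le u(1-e-d)+cd\le ua+c\le s$. With $t=\min\{e,u\}\ge\nu$, (2.1) gives $\sigma\ge2s+3ts$. So $\sigma-2\nu\ge3s^2/2$ if $t\ge s/2$, and $\sigma-2\nu\ge s$ otherwise. Both bounds suffice, since $s\le2$.

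**Case 2.** $\xi,\eta<1$.

Now $\|C\cap Y\|=1+u-\eta>u$, so (2.2) gives $\nu\le u(1-\xi)+ua$. Also $\nu\le e(1-u)\le\xi(1-u)$. With $\ell=\min\{u,\xi\}$ it follows that
$$\nu\le\ell(1-\xi)+ua.\tag{2.3}$$
We claim that $E_Y\ge\ell\min\{\kappa_1,\kappa_2\}$, where
$$\kappa_1=1-c-s-a/\xi,\qquad\kappa_2=2-(1+s)(1+\xi).$$
We may assume that $\kappa_1,\kappa_2>0$.

Each $y\in C$ has $\|H^-(y)\setminus A\|\le a$. By Markov's inequality, the set
$$X'=\{x\in X\setminus A:\|H^+(x)\cap C\|\le a/\xi\}$$
has $\|X'\|>1$. If $G_y$ meets both $A$ and $X'$, then $\|K(G_y)\|\le c+a/\xi$, so its excess is at least $\kappa_1$. Let $\omega$ be the measure of the set of such $y$.

Since $\|H^+(x)\|,\|K_x\|\le1$, each $x\in X$ lies in at least $um$ of the sets $G_y$. Hence each $x\in X'$ lies in at least $(u-\omega)m$ of the sets $G_y$ that avoid $A$.

Put $\varphi(\emptyset)=0$ and $\varphi(G)=2-\|K(G)\|$ for non-empty $G$. This function is submodular:

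- for intersecting sets, use $K(G\cup G')=K(G)\cap K(G')$ and $K(G\cap G')\supseteq K(G)\cup K(G')$;
- for disjoint non-empty sets, use $1\le\varphi\le2$.

So $\psi(G)=\varphi(G)-(1+s)\|G\|$ is submodular too, and the excess at $y$ is at least $\psi(G_y)$.

Uncross the sets $G_y$ that avoid $A$ (see [13]). That is, repeatedly replace two incomparable sets by their union and intersection. This does not increase the sum of $\psi$, and it ends with a chain of subsets of $X\setminus A$. A member of the chain has $\psi\ge0$ if it is empty or a side, and $\psi\ge\kappa_2$ otherwise. At least $(u-\omega)m$ members contain $X'$, and these are not sides. Thus $E_Y\ge\omega\kappa_1+\max\{u-\omega,0\}\kappa_2$, which proves the claim.

We have $\ell\kappa_1\ge\ell(1-\xi)-u(c+s)-a$ and $\ell\kappa_2\ge\ell(1-\xi)-2us$. So (2.3) gives $E_Y\ge\nu-2us-a$. By symmetry, $E_X\ge\nu-2es-c$. Now (2.1) yields $\sigma\ge2\nu+s(1-\nu)\ge2\nu+s^2/3$. ∎

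## 3 Proof of Theorem 1.2

**Theorem 3.1** (Non-extremal case). *Let $1/n\ll\alpha\ll\gamma\ll1$. Every $(\alpha,\gamma)$-stable digraph on $n$ vertices contains the square of a Hamilton cycle.*

**Theorem 3.2** (Extremal case). *In an extremal sequence of digraphs with $\delta^0\ge2n/3$, infinitely many members contain the square of a Hamilton cycle.*

*Proof of Theorem 1.2.* Suppose that there is a sequence of counterexamples with $n\to\infty$. We pass to subsequences freely.

If no subsequence has a hole, then (N1) holds for some fixed $\gamma>0$. Otherwise take a hole $(A_1,C_1)$. If a subsequence has a hole inside $(V\setminus A_1,V\setminus C_1)$, then (EX2) holds.

In the remaining case $(V\setminus A_1,V\setminus C_1)$ is $\gamma$-solid for a fixed $\gamma>0$. If $|A_1\setminus C_1|=\Omega(n)$, then (N2) holds for a fixed $\gamma$, every $\alpha$ and all large $n$. If $|A_1\setminus C_1|=o(n)$, then (EX1) holds for the set $A_1\cap C_1$.

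Each case contradicts Theorem 3.1 or Theorem 3.2. ∎

## 4 Non-extremal case

Stability survives reversing all arcs and deleting at most $\alpha n$ vertices, with $(\alpha,\gamma)$ replaced by $(5\alpha,\gamma/2)$. In the next two lemmas $\alpha\ll\gamma$, and $D$ is an $(\alpha,\gamma)$-stable digraph on $n$ vertices.

**Lemma 4.1** (Almost cover). *There is an $L=L(\gamma)$ with the following property. Let $\mu>0$, let $n$ be large, and let $ab$ and $yz$ be disjoint arcs of $D$. Then there are*

1. *a square path from $ab$ to $yz$ with at most $L$ vertices;*
2. *a square path from $ab$ to $yz$ that misses at most $\mu n$ vertices.*

**Lemma 4.2** (Absorbing lemma). *Let $1/n\ll\mu\ll\alpha$. There is a square path $Q$ with at most $\alpha n$ vertices such that, for every set $U$ of at most $\mu n$ other vertices, some square path on $V(Q)\cup U$ has the same end arcs as $Q$.*

*Proof of Theorem 3.1.* Take $Q$ from Lemma 4.2 and delete all its vertices except those of its end arcs. Lemma 4.1(2), applied in the remaining digraph, closes $Q$ to a square cycle that misses at most $\mu n$ vertices. Absorb these into $Q$. ∎

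### 4.1 Square walks in stable digraphs

Let $R$ be an $(\alpha,\gamma)$-stable digraph on a set $V$ of $N$ vertices. We use the notation of Section 2.3 for its complement $H$, with $m=(1/3+\alpha)N$. In this subsection $o(1)$ denotes a quantity that tends to $0$ as $\alpha\to0$ with $\gamma$ fixed. Thus $\|V\|=3-o(1)$.

Under (N2), all but $o(N)$ vertices $x\in A$ satisfy $\|H^+(x)\triangle C\|=o(1)$, and all but $o(N)$ vertices $y\in C$ satisfy $\|H^-(y)\triangle A\|=o(1)$. According to whether $G$ contains such an $x$ and whether $K$ contains such a $y$, every biclique $(G,K)$ satisfies one of the following.

- **(B1)** $\min\{\|G\|,\|K\|\}=o(1)$.
- **(B2)** $\|G\setminus A\|+\|K\setminus C\|=o(1)$.
- **(B3)** $\|G\cap A\|+\|K\cap C\|=o(1)$. In this case solidity gives $\|G\|+\|K\|\le2-\gamma$.

For a set $\mathcal S$ of arcs put $S_b=\{a:ab\in\mathcal S\}$. Let $\mathcal S^+$ be the set of arcs $by$ such that $a\to y$ for some $a\in S_b$. So for non-empty $S_b$, the arcs of $\mathcal S^+$ leaving $b$ go to $N^+(b)\setminus K(S_b)$. Call a non-empty set *full* if it is not a side.

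**Lemma 4.3.** *There are $c=c(\gamma)>0$ and monotone set functions $f_b$ $(b\in V)$ with the following properties. Each $f_b$ is $0$ on $\emptyset$, lies in $[c,1-c]$ on sides, and is $1$ on full sets. The average $\Phi(\mathcal S)=N^{-1}\sum_bf_b(S_b)$ satisfies*
$$\Phi(\mathcal S^+)\ge\Phi(\mathcal S)+c\min\{\Phi(\mathcal S),1-\Phi(\mathcal S)\}-o(1).$$

*Proof.* Write $G_y=S^+_y$ and $\omega=\|\{b:S_b\text{ is a side}\}\|+\|\{y:G_y\text{ is a side}\}\|$. We first construct the functions so that, for some $c'=c'(\gamma)>0$,
$$\Phi(\mathcal S^+)\ge\Phi(\mathcal S)+c'\omega-o(1).\tag{4.1}$$

**Case 1.** (N1) holds.

Every biclique has slack at least $\gamma$. On sides put $f_b(S)=(2+\|S\|-\|K(S)\|)/4$. Let $X=\{b:S_b\ne\emptyset\}$ and $Y=\{y:G_y\text{ is not full}\}$. Put $K_b=K(S_b)\cap Y$ for $b\in X$.

Every $(b,y)\in(X\times Y)\setminus H$ has $b\in G_y$ or $y\in K_b$. Hence
$$\int_Y\|G_y\|+\int_X\|K_b\|\ge\|X\|\|Y\|-h(X,Y).$$
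Let $\sigma_X$ be the integral of $2-\|S_b\|-\|K_b\|$ over those $b$ for which $S_b$ is a side. Let $\sigma_Y$ be the integral of $2-\|G_y\|-\|K(G_y)\|$ over those $y$ for which $G_y$ is a side. Then
$$\int_V2f_b(S_b)\le2\|X\|-\int_X\|K_b\|-\frac{\sigma_X}2,\qquad\int_V2f_y(G_y)=2\|V\setminus Y\|+\int_Y\|G_y\|+\frac{\sigma_Y}2.$$
With $\nu=h(X,Y)-2-(\|X\|-2)(\|Y\|-2)$ we obtain
$$2\|V\|\bigl(\Phi(\mathcal S^+)-\Phi(\mathcal S)\bigr)\ge\frac{\sigma_X+\sigma_Y}2-\nu-o(1).$$

If $\|X\|\le2$ or $\|Y\|\le2$, then $\nu\le0$, because $h(X,Y)\le\min\{\|X\|,\|Y\|\}$. In that case (4.1) follows from $\sigma_X+\sigma_Y\ge\gamma\omega$. Otherwise Lemma 2.3 shows that the right side is at least $\gamma^2/6-o(1)$, and (4.1) follows since $\omega\le6$.

**Case 2.** (N2) holds.

Take $\alpha\ll\kappa\ll\delta\ll\rho\ll\gamma$, and let $B=V\setminus(A\cup C)$. Define $p$ to be
$$\tfrac12+\tfrac{\delta}{\|A\setminus C\|}\ \text{ on }A\setminus C,\qquad\tfrac12+\tfrac{\delta}{\|C\setminus A\|}\ \text{ on }C\setminus A,\qquad\tfrac12-\tfrac{\delta}{\|B\|}\ \text{ on }B.$$
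We give weights $\lambda(x,y)$ to the arcs; non-arcs have weight $0$.

- Arcs from $A$ to $C$ have weight $0$.
- An arc $xy$ from $A$ to $V\setminus C$ has weight $p(y)$.
- An arc $xy$ from $V\setminus A$ to $C$ has weight $p(x)$.
- Arcs from $V\setminus A$ to $V\setminus C$ have weights in $[\rho,\rho+2/\gamma]$. Their integrals are $1-p(x)+o(1)$ at each tail $x$ and $1-p(y)+o(1)$ at each head $y$.

To find the last group of weights, first put $\rho$ on each such arc. The remaining demands $r(x)$ and $r'(y)$ lie in $1/2\pm4\rho$, and rescaling $r'$ by $1+o(1)$ gives them a common total $T$. By the max-flow min-cut theorem it suffices to check that
$$\int_Xr+\int_Yr'-T\le\frac2\gamma\cdot\frac{e(X,Y)}{m^2}\qquad(X\subseteq V\setminus A,\ Y\subseteq V\setminus C).$$
The left side is at most $\min\{\|X\|,\|Y\|\}$, and it is positive only if $\|X\|+\|Y\|\ge2-O(\rho)$. If one of the sets has measure at least $1+\gamma$, the degree condition gives the inequality. Otherwise both have measure at least $1-2\gamma$, and solidity gives it.

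Write $\lambda(G,b)=\int_G\lambda(\cdot,b)$ and $\lambda(b,K)=\int_K\lambda(b,\cdot)$. All but $o(N)$ vertices $b$ are *typical*: they satisfy $\lambda(V,b),\lambda(b,V)=1+o(1)$, and they lie in only $o(N)$ arcs from $A$ to $C$. We claim that, for typical $b$ and every biclique $(G,K)$,
$$\lambda(G,b)+\lambda(b,K)\le1-2\kappa.\tag{4.2}$$

Each term is at most $1-\rho+o(1)$, since $\|N^-(b)\setminus G\|$ and $\|N^+(b)\setminus K\|$ are at least $1-o(1)$. This settles (B1). It also settles (B2) when $b\in A\cup C$, as one term is then $o(1)$. For (B2) with $b\in B$, the sum is at most $2p(b)+o(1)\le1-\delta+o(1)$. For (B3),
$$\lambda(G,b)\le\tfrac12-\rho(1-\|G\|)+O(\delta/\gamma),$$
and likewise for $K$. So the sum is at most $1-\rho\gamma+O(\delta/\gamma)$. This proves (4.2).

On sides put $f_b(S)=\min\{\lambda(S,b)+\kappa,\,1-\kappa\}$. Let $b$ be typical. By (4.2), the arcs of $\mathcal S^+$ leaving $b$ have weight at least $f_b(S_b)-o(1)$, plus $\kappa$ if $S_b$ is a side. For typical $y$, the arcs of $\mathcal S^+$ entering $y$ have weight at most $f_y(G_y)+o(1)$, minus $\kappa$ if $G_y$ is a side. The weights are bounded, so integration gives (4.1).

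It remains to deduce the lemma from (4.1). We may assume that $\omega<\frac14\min\{\Phi(\mathcal S),1-\Phi(\mathcal S)\}$. Then some $S_b$ is full, so the set $E=\{y:G_y=\emptyset\}$ lies in $H^+(b)$.

If $E=\emptyset$, then $\Phi(\mathcal S^+)\ge1-\omega/2$. If $y\in E$, then every $b$ with $S_b$ full lies in $H^-(y)$. In that case $\Phi(\mathcal S)\le(1+\omega)/\|V\|$, while $\Phi(\mathcal S^+)\ge1-(1+\omega)/\|V\|$. Either conclusion suffices. ∎

**Lemma 4.4.** *Let $\alpha\ll1/L\ll\gamma$. Then the following hold in $R$.*

1. *For any two arcs, there is a square walk from the first to the second with at most $L$ terms.*
2. *The all-ones vector is a non-negative combination of the vectors $\mathbf 1_W$ of closed square walks.*
3. *Every unit vector is an integer combination of these vectors.*

*Proof.* (1) Let $\mathcal S$ consist of one arc $ab$. Since $\|N^+(a)\cap N^+(b)\|\ge1-o(1)$, we have $\Phi(\mathcal S^+)\ge c/4$. By Lemma 4.3, a number of further steps bounded in terms of $\gamma$ gives $\Phi\ge1-c/100$. At that point $S_b$ is full for 99% of the vertices $b$, so one more step reaches more than half of all arcs. Applying the same argument to the reverse digraph, we find an arc through which the two given arcs are joined.

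(2) Take $\alpha\ll\alpha_1\ll\gamma$. We may use (1) after deleting any set $Z$ of at most $\alpha_1N$ vertices. First extending both arcs by two steps outside $Z$, we see that any two arcs of $R$ can be joined through at most $L$ further vertices, all outside $Z$.

Suppose that (2) fails. By Farkas' lemma there is $w:V\to\mathbb R$ with negative sum such that every closed square walk has non-negative weight. Scale so that $\min w=-1$.

At most $\alpha_1N$ vertices have $w>1/\alpha_1$. Closing a walk outside these vertices shows that every square walk has weight at least $-M$, where $M=L/\alpha_1$. The same bound holds for $w'=\min\{w,M\}$, as one sees by cutting a walk at its vertices of weight greater than $M$.

For an arc $ab$, let $P(a,b)$ be the infimum of $w'(v_1)+\dots+w'(v_{k-1})$ over all square walks $v_1\dots v_k$ ending in $ab$. Then $|P|\le M$, and $P(b,y)\le P(a,b)+w'(b)$ whenever $aby$ is a square walk. Put
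$$F(\tau)=\Phi(\{ab:P(a,b)\le\tau\}),\qquad F^*(\tau)=\Phi(\{ab:P(a,b)+w'(b)\le\tau\}).$$
Lemma 4.3 and monotonicity give $F\ge F^*+c\min\{F^*,1-F^*\}-o(1)$.

Choose $b$ uniformly at random. Given $b$, choose $\zeta$ with distribution function $\tau\mapsto f_b(\{a:P(a,b)\le\tau\})$. Then $F$ and $F^*$ are the distribution functions of $\zeta$ and $\zeta+w'(b)$, and both variables lie in $[-2M,2M]$. Therefore
$$\int(F-F^*)\,d\tau=\mathbb E\,w'(b)<0.$$
It follows that $\int\min\{F^*,1-F^*\}\,d\tau=o(1)$ and $\int|F-F^*|\,d\tau=o(1)$. So both variables are within $o(1)$ in mean of the same constant, and $\mathbb E|w'(b)|=o(1)$.

On the other hand, more than $\alpha_1N$ vertices have $w>1/(2L+4)$. Otherwise some closed walk with at most $L+2$ terms would pass through a vertex of weight $-1$ and avoid these vertices, and it would have negative weight. This is a contradiction.

(3) For $b\in V$, consider the bipartite graph between copies of $N^-(b)$ and $N^+(b)$ whose edges are the arcs from the former to the latter. Each component has measure at least $1-o(1)$ on both sides. Two components would give two bicliques of slack $o(1)$ with disjoint first sets. This is impossible under (N1), and under (N2) it contradicts (B1)–(B3). So this bipartite graph is connected.

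Let $\pi(v)$ be the image of the unit vector at $v$ in $\mathbb Z^V/\langle\mathbf 1_W\rangle$. Fix an arc. For any arc $ab$, let $P(a,b)$ be the sum of $\pi$ over all terms but the last of a walk from the fixed arc to $ab$. This is well defined by (1), and $P(b,y)=P(a,b)+\pi(b)$ for every square walk $aby$.

By connectedness, $P(a,b)=g(b)$ depends only on $b$. Thus $g(y)=g(b)+\pi(b)$ for every arc $by$. Any two vertices have a common in-neighbour, so $g$ is constant and $\pi=0$. ∎

### 4.2 Regularity

An ordered pair $(X,Y)$ is *$\varepsilon$-regular* if the density of arcs from $X'$ to $Y'$ is within $\varepsilon$ of the density from $X$ to $Y$, whenever $X'\subseteq X$ and $Y'\subseteq Y$ contain at least an $\varepsilon$-fraction of these sets. We use the standard degree form of the directed regularity lemma.

**Lemma 4.5** (Alon and Shapira [1]; see [11]). *For every $\varepsilon>0$ there is a $k_0$ with the following property. Let $d\in[0,1]$, and let $D$ be a large $n$-vertex digraph with a given partition into at most four sets. Then there are a partition $V_0,\dots,V_k$ with $1/\varepsilon\le k\le k_0$ and a spanning subdigraph $D'$ such that:*

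- *$|V_0|\le\varepsilon n$, and the clusters $V_1,\dots,V_k$ have equal size $n'$;*
- *each cluster lies in one of the given sets and spans no arc of $D'$;*
- *every in-degree and out-degree drops by at most $(d+\varepsilon)n$;*
- *every ordered pair of clusters is $\varepsilon$-regular in $D'$, with density $0$ or at least $d$.*

The *reduced digraph* $R$ has an arc $ij$ when $(V_i,V_j)$ has positive density in $D'$. We take $d=\sqrt\alpha$ and $\varepsilon\ll\alpha$. Under (N2) we start from the partition generated by $A$ and $C$.

Counting arcs shows that $R$ is $(3\sqrt\alpha,\gamma/2)$-stable. In particular, at most $\alpha n^2/(dn'^2)\le2\sqrt\alpha k^2$ arcs of $R$ go from clusters in $A$ to clusters in $C$. So Lemma 4.4 applies to $R$.

We embed by the usual *greedy procedure*. Let $F$ be a digraph without 2-cycles, of maximum degree at most 8, with a homomorphism to $R$. Give each vertex of $F$ a target set of size at least $\rho n'$ in its cluster, where $\varepsilon\ll\rho,d$.

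Embed the vertices one at a time, restricting the target sets of later neighbours accordingly. By regularity, all but $8\varepsilon n'$ choices preserve a $d/2$-fraction of each such set. So the sets always have size at least $\rho(d/2)^8n'$. If $F$ has bounded order, this gives $\Omega(n^{|F|})$ embeddings.

If $F$ is a square path embedded in order, a target set is not needed until two steps before it is used. We may then take it to be the set of vertices of the cluster that are unused at that time.

### 4.3 Proof of Lemma 4.1

Take $\varepsilon\ll\rho\ll\mu,d$. Some cluster $V_i$ has at least $dn'$ vertices in $N^+(a)\cap N^+(b)$. More than $0.6k$ clusters have at least $dn'$ vertices in $N^+(b)$, so one of them, $V_j$, has $i\to j$ in $R$. Choose an arc $i'j'$ symmetrically for $yz$. Reserve four target sets of size $\rho n'$ in these neighbourhoods.

For (1), embed a walk from $ij$ to $i'j'$ with at least four and boundedly many terms, given by Lemma 4.4(1).

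For (2), write $\mathbf 1=\sum x_W\mathbf 1_W$ by Lemma 4.4(2). Take a walk from $ij$ to $i'j'$ that contains two consecutive terms of each $W$. Splice in each $W$ exactly $\lfloor(1-\mu/2)x_Wn'\rfloor$ times. Every cluster now occurs $(1-\mu/2)n'+O(1)$ times. So the greedy procedure embeds this walk, using the reserved sets only at its ends. The resulting path misses at most $\mu n$ vertices. ∎

### 4.4 Proof of Lemma 4.2

Take $\varepsilon\ll\alpha/L$. An *absorber* for $v$ is a square path to which $v$ can be added, after reordering, without changing the end arcs.

Fix a cluster $V_i$. By Lemma 4.4(1) and (3), splicing closed walks into a common walk gives two square walks $W,W'$ in $R$ with the same end arcs, such that $W'$ has the same multiplicities as $W$ plus one more occurrence of $i$. We may assume that every cluster occurs at least 100 times in the interior of $W$.

Identify the positions of $W'$ with the positions of $W$ and one new position $x$, preserving clusters and the four end positions. Choose the identification so that the union $F$ of the two square paths has as few 2-cycles as possible. Then it has none. Indeed, if a non-end position of $W'$ lay in a 2-cycle, we could exchange it with another non-end position of the same cluster. At most 40 choices leave a 2-cycle at one of the two positions.

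All but $4\varepsilon n'$ vertices $v\in V_i$ have at least $dn'/2$ neighbours, in the required direction, in the cluster of each neighbour of $x$. Use these as target sets and embed $F-x$. This gives $\Omega(n^{|W|})$ absorbers for $v$.

Thus there are constants $c_0,\ell_0$ and a set $E$ of at most $5\varepsilon n$ vertices, such that each $v\notin E$ has at least $c_0n^\ell$ absorbers with $\ell$ vertices for some $\ell\le\ell_0$.

Let $\mu\ll\rho\ll c_0,\varepsilon,1/\ell_0$. Select each absorber with $\ell\le\ell_0$ vertices independently with probability $\rho n^{1-\ell}$. By the inequalities of Chernoff and Markov, some outcome has

- at most $2\ell_0\rho n$ absorbers;
- at most $4\ell_0^4\rho^2n$ intersecting pairs;
- at least $c_0\rho n/2$ absorbers for each $v\notin E$.

Discard all absorbers in intersecting pairs. Each $v\notin E$ keeps at least $\mu n$ absorbers.

Cover each unused $v\in E$ by a new square path $abvyz$, choosing in turn
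$$b\in N^-(v),\quad y\in N^+(v)\cap N^+(b),\quad a\in N^-(v)\cap N^-(b),\quad z\in N^+(v)\cap N^+(y).\tag{4.3}$$
Each of these sets has at least $n/4$ vertices.

Finally, join all these paths and absorbers into one square path $Q$ by Lemma 4.1(1), avoiding used vertices. It has at most $\alpha n$ vertices and contains $E$. Each vertex of $U$ can be given its own absorber. ∎

## 5 Extremal case

Consider an extremal sequence with $\delta^0\ge2n/3$. From now on $m=n/3$ and $q=\lfloor n/3\rfloor$. Asymptotic notation refers to $n\to\infty$, and we pass to subsequences freely.

### 5.1 Partition of digraphs

Under (EX2), put $A_3=V\setminus(A_1\cup A_2)$ and $C_3=V\setminus(C_1\cup C_2)$. Under (EX1), put $C_1=A_1$ and $A_0=C_0=V\setminus A_1$.

A vertex of $C_j\cap A_i$ has *in-class* $j$, *out-class* $i$ and *type* $ji$. Assume that $|C_j\cap A_i|/m$ converges to $t_{ji}$. The type $ji$ is *major* if $t_{ji}>0$. Under (EX2), the matrix $t=(t_{ji})$ is doubly stochastic.

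A pair $(x,y)$ is *expected* if the out-class of $x$ differs from the in-class of $y$. Since $|H^\pm(v)|\le q$, the holes force all but $o(n^2)$ expected pairs to be arcs. For $j\ne0$, we may assume that $e(A_j,C_j)$ is either $o(n^2)$ or $\Omega(n^2)$. We call block $j$ *sparse* or *dense* accordingly.

All but $o(n)$ vertices are *regular*, meaning that they have a major type, lie in only $o(n)$ expected non-arcs, and lie in only $o(n)$ arcs of sparse blocks. Fix constants $\beta\ll\gamma$ such that each major type has at least $\gamma m$ regular vertices.

For $j\ne0$, let $\hat C_j$ consist of the regular vertices of $C_j$ and the irregular vertices with fewer than $\beta m$ in-neighbours in $A_j$. Define $\hat A_j$ symmetrically. The following properties, and their mirror images for $\hat A_j$, are immediate.

- **(A1)** The sets $\hat C_j$ are disjoint and have size $m+o(n)$.
- **(A2)** A vertex of $\hat C_j$ has all but at most $2\beta m$ vertices outside $A_j$ as in-neighbours.
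- **(A3)** A vertex outside $\hat C_j$ has at least $\beta m$ in-neighbours in $A_j$.

Put $q_j=q$ if $t_{jj}=1$, and $q_j=q-1$ otherwise.

**Lemma 5.1.** *Suppose that $e=|\hat C_j|-q_j>0$, and let $Z$ be a set of at most $20e$ vertices. Then there are $2e$ vertex-disjoint arcs from regular vertices of $A_j$ to $\hat C_j$ that avoid $Z$. The mirror statement holds for $\hat A_j$.*

*Proof.* Note that $e=o(n)$. If block $j$ is dense, its regular vertices span a matching of linear size, and we are done. So assume that it is sparse. Then every vertex of $\hat C_j$ has fewer than $\beta m$ in-neighbours in $A_j$.

Let $T$ be the set of regular vertices of one major type with out-class $j$, chosen different from $jj$ if $t_{jj}<1$. Since $x\in H^+(x)$, every $x\in T$ has at least $e$ out-neighbours in $\hat C_j$.

If the statement fails, then $Z$ and a maximal matching avoiding $Z$ give a set of at most $24e$ vertices that meets all arcs from $T$ to $\hat C_j$. Hence $e(|T|-24e)\le24e\beta m$, which is impossible. ∎

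Given some of the sets $\hat C_j$ and $\hat A_j$, we *release* them as follows. Treat the sets with positive excess $e$ over $q_j$ in increasing order of excess. By Lemma 5.1, choose $e$ arcs for each set, so that all chosen arcs are vertex-disjoint.

The head of an arc chosen for $\hat C_j$ is *released*, and its regular tail is its *partner*. For $\hat A_j$ the roles are reversed.

Every vertex has an *in-end* and an *out-end*. The in-end of $v$ is *fixed to $j$* if $v\in\hat C_j$ and $v$ was not released from $\hat C_j$. Fixed out-ends are defined in the same way. An end that is not fixed to any of the classes under consideration is *free*.

At most $q_j$ in-ends and at most $q_j$ out-ends are fixed to $j$. Only $o(n)$ ends are free, and no vertex has more than one partner. By (A2) and (A3) we also have the following property and its mirror image.

- **(A4)** If the in-end of $v$ is not fixed to $i$, then either $v$ has at least $\beta m$ in-neighbours in $A_i$, or $v$ has a partner in $A_i$ that sends an arc to it.

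### 5.2 Proof of Theorem 3.2

**Lemma 5.2.** *Suppose that (EX2) holds, and that either none or all of $t_{11},t_{22},t_{33}$ equal $1$. Then for large $n$, $D$ contains the square of a Hamilton cycle.*

**Lemma 5.3.** *Suppose that (EX1) holds, or that (EX2) holds with $t_{11}=1$ and $t_{22},t_{33}<1$. Then for large $n$, $D$ contains the square of a Hamilton cycle.*

If two diagonal entries of a doubly stochastic $3\times3$ matrix equal 1, so does the third. The properties in Section 5.1 are symmetric in the three classes. So these lemmas, which use only those properties under (EX2), prove Theorem 3.2. ∎

## 6 Proof of Lemma 5.2

A *word* is a sequence of types in which the in-class of each letter differs from the out-classes of the two preceding letters. Cyclic words are read periodically. A type $ji$ is a *loop* if $j=i$ and a *clique* otherwise.

### 6.1 No diagonal entry equals 1

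In this subsection all letters are major types. Call a permutation of the classes *supported* if all its entries are major. Since $t$ is a convex combination of permutation matrices, one of the following holds.

- **(a)** A 3-cycle is supported. Then, for each class, some major clique avoids that class.
- **(b)** After renaming, the major types are $12,21,33,13,31,22$, and possibly $11$.

**Claim 6.1.** *Given any two pairs of letters, we can put between them a bounded sequence of at least two letters, such that the word condition holds for every pair involving a new letter.*

*Proof.* Choose $j$ different from the out-classes of the first pair, and a major clique $u$ of in-class $j$. The first pair can be followed by $u,u$. Symmetrically, the second pair can be preceded by $u',u'$ for some major clique $u'$.

These two parts join directly unless the out-class $i$ of $u$ is the in-class of $u'$. In that case insert two copies of a major clique avoiding $i$. If there is none, then (b) holds with $i=1$, and we insert $22,33$. ∎

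Let $\mathcal W$ be the set of cyclic words of length at most four. It contains the following words, whenever their letters are major:

- $(u)$, for each clique $u$;
- $(ll,u,u)$, for each clique $u$ avoiding $l$;
- $(11,22,33)$;
- $(22,12,33,13)$ and $(31,33,21,22)$.

**Claim 6.2.** *For large $n$, every integer vector $tm+o(n)$ indexed by the major types is a non-negative integer combination of the count vectors of words in $\mathcal W$.*

*Proof.* The first three kinds of words generate the whole integer lattice. We show that $t$ is in the interior of the cone generated by $\mathcal W$. Let $w$ be a weighting that is non-negative on every word of $\mathcal W$ and has $w\cdot t\le0$. We must show that $w=0$.

By the first three kinds of words, every supported permutation has non-negative weight. Each of them has a positive coefficient in some decomposition of $t$, so each has weight zero.

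In case (a), the three cliques of the 3-cycle have weight zero. The words $(ll,u,u)$ then give $w\ge0$, and so $w=0$.

In case (b), we have $w_{33}=-w_{12}-w_{21}$ and $w_{22}=-w_{13}-w_{31}$. The two words of length four therefore have total weight $-(w_{12}+w_{21}+w_{13}+w_{31})$. Hence all cliques have weight zero, and then so do all loops.

So $t$ is a combination of all the count vectors with positive coefficients. Multiply by $m$ and round down. The error is $o(n)$, and it can be corrected by an integer combination with coefficients $o(n)$. ∎

Cover each irregular vertex by a square path as in (4.3), whose other four vertices are regular. If there are no irregular vertices, take one such path arbitrarily. Using Claim 6.1 and choosing regular vertices greedily, join these paths into one square path $Q$ with $o(n)$ vertices.

By Claim 6.1 again, there is a bounded word leading from the end of $Q$ to its beginning that contains two consecutive letters of each member of $\mathcal W$. By Claim 6.2, we can splice members of $\mathcal W$ into it until its letter counts equal the numbers of unused vertices of each type. All unused vertices are regular, so Lemma 2.2 completes the cycle.

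### 6.2 All diagonal entries equal 1

Release all six sets $\hat C_j,\hat A_j$. At most $3q$ in-ends are fixed, so we may choose a set $E$ of $n-3q$ vertices with free in-ends.

Assign new in-classes and out-classes to the other $3q$ vertices. Respect the fixed ends, and give each in-class and each out-class to exactly $q$ vertices.

View a vertex of new type $ji$ with $j\ne i$ as an arc from $j$ to $i$ on $\{1,2,3\}$. These $o(n)$ arcs form a multidigraph in which in-degrees equal out-degrees. So they split into 2-cycles and copies of a single 3-cycle.

Abbreviate the loop $ii$ to $i$. Choose a cyclic order of $1,2,3$ in which $i$ immediately precedes $j$ for each type $ji$ of that 3-cycle. Give each $v\in E$ an out-class $i$, respecting a fixed end, and give it the next class in this order as its in-class.

Start with a long periodic cyclic word in this order. Below, $l$ denotes the class other than $i$ and $j$.

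- A vertex $v$ of type $ji$ that belongs to $E$ or to a 3-cycle is inserted as $\dots l,i,v,j,l,\dots$.
- For a 2-cycle, name the classes so that the order is $j,i,l$, and let $v,v'$ have types $ji,ij$. Between two periods insert
$$v,\ (j,l,i)^4,\ j,l,\ v',\ (i,l,j)^4,\ i,l.$$

Both insertions preserve the word condition. Up to whole periods, the second uses the letters $i,j,l,l$. This matches the fact that a 2-cycle on $\{i,j\}$ lowers the numbers of vertices of types $ii$ and $jj$ by one. So a suitable number of periods makes the word have exactly the right number of letters of every type.

Call a vertex *special* if it is irregular or released. Give special vertices of loop type positions with the corresponding letter. As there are only $o(n)$ special vertices, we may arrange that any two are at least ten positions apart.

A special vertex of new type $ji$ is preceded by the two loops other than $j$, and followed by the two loops other than $i$. By (A4), we can fill these four positions with suitable regular vertices. Place the partner first, if it is needed, and choose the others greedily.

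All remaining vertices are regular and have their original types. Lemma 2.2 completes the cycle. ∎

## 7 Proof of Lemma 5.3

Put $P=\hat A_1\cap\hat C_1$, $M=\hat A_1\triangle\hat C_1$ and $B=V\setminus(P\cup M)$. The regular vertices of type $11$ lie in $P$, and all other regular vertices lie in $B$. The idea is to use $P$ for essentially every third position.

### 7.1 Skeletons

**Claim 7.1.** *There is a set of $r=o(n)$ vertex-disjoint arcs inside $P$ such that $g=|P|-r\le q$ and $k=|B|-2g\ge0$. Moreover, $k\ge1$ unless $r=0$ and $M=\emptyset$.*

*Proof.* We have $k=k_0+2r$, where $k_0=n-|P|-|\hat A_1|-|\hat C_1|=n-3|P|-|M|$. Let $e=\max\{|\hat A_1|,|\hat C_1|\}-q$.

If $e\le0$, then $k_0\ge q-|P|\ge0$, and $|P|<q$ if $M\ne\emptyset$. So $r=0$ works. It also works whenever $k_0\ge1$.

Otherwise $e>0$ and $-3e\le k_0\le0$. Then $|P|\ge q-2e$ and $|M|\le6e$. Lemma 5.1 with $Z=M$ gives $r=2e$ arcs inside $P$, and these suffice. ∎

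Note that $k=o(n)$. Call these $r$ arcs and the vertices of $M$ *connectors*. A *skeleton* is a cyclic ordering of the connectors and the vertices of $B$ with the following properties.

- **(S1)** Two consecutive vertices of $B$ form an arc.
- **(S2)** Each connector and each irregular vertex of $B$ is preceded by three regular vertices of $B$, and followed by three.
- **(S3)** A connector $v\in M$ receives an arc from its predecessor and sends an arc to its successor. If $v\in\hat C_1$, it also receives an arc from its second predecessor. If $v\in\hat A_1$, it also sends an arc to its second successor. Both vertices of a connector arc receive arcs from its two predecessors and send arcs to its two successors.
- **(S4)** The vertices of $B$ are divided into $g$ groups of consecutive vertices, with connectors only between groups. Exactly $k$ groups are square paths on three vertices, and the others are pairs.

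By (A2), each requirement in (S3) on the in-side of a vertex of $\hat C_1$, or on the out-side of a vertex of $\hat A_1$, excludes at most $2\beta m$ regular vertices of $B$.

**Claim 7.2.** *If a skeleton exists, then $D$ contains the square of a Hamilton cycle.*

*Proof.* Between two consecutive groups, insert an empty position if there is no connector. If there is a connector $v\in\hat C_1\setminus\hat A_1$, insert an empty position just after $v$. If there is a connector $v\in\hat A_1\setminus\hat C_1$, insert one just before $v$. At a connector arc, insert nothing.

There are $g-r=|P|-2r$ empty positions, one for each unused vertex of $P$. All required arcs between occupied positions are present.

Any two empty positions are at distance at least three, and each is within distance two of at most one irregular vertex. By (A3), that vertex has at least $\beta m$ neighbours of class 1 in the required direction. So we can fill these $o(n)$ positions greedily with regular vertices of $P$. By (A2), Lemma 2.2 with $b=5\beta m$ fills the rest. ∎

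### 7.2 A skeleton under (EX1)

Every vertex has at least $m-o(n)$ regular in-neighbours and regular out-neighbours in $B$. So we can greedily choose the following disjoint pieces, in which all vertices other than $z$ are regular vertices of $B$.

- For each connector $z$, a piece $(b,b'),z,(c,c')$ satisfying (S1) and (S3).
- For each irregular $z\in B$, a directed path $(b,b'),(z,c),(c',c'')$.
- Exactly $k$ square paths on three vertices. These exist because solidity gives many arcs inside each out-neighbourhood.

By solidity, the last vertex of one piece can be joined to the first vertex of the next by a directed path through two new regular vertices, which form a group. Join all pieces in this way, and contract the resulting chain to a vertex. Let $F$ be the digraph on this vertex and the unused vertices of $B$. It has $N=2m+o(n)$ vertices and semi-degree at least $m-o(n)$.

We check that $F$ is a robust $(\nu,\tau)$-outexpander for $\nu\ll\tau\ll\gamma$. If $S$ violates the definition, there is a set $T$ with $|S|+|T|>(1-\nu)N$, $|T|\ge\tau N/2$ and $e(S,T)\le\nu N^2$. If $S$ or $T$ has at least $(1+\gamma)m$ vertices, this contradicts the semi-degree bound. Otherwise both have at least $(1-2\gamma)m$ vertices, which contradicts solidity.

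By Theorem 2.1, $F$ has a Hamilton cycle. The number of vertices of $B$ outside the chain is even, since $|B|=2g+k$. Dividing them into pairs along the cycle gives a skeleton.

### 7.3 A skeleton under (EX2)

Here $t_{23}=t_{32}>0$ and $t_{22}=t_{33}$. Call the connectors and the vertices of $B$ *objects*. There are $N=n-g\ge2q$ objects.

Release $\hat C_2,\hat C_3,\hat A_2,\hat A_3$, and consider only the classes 2 and 3. Both ends of a connector arc are regarded as free. At most $2q-2\le N-2$ of the $2N$ ends are fixed to each class.

So we can assign classes to the free ends in such a way that exactly $N$ ends have class 2, and each class contains at least two free ends. Suppose that no object then has type $22$. Then every object has one end of each class. Change one free end from 3 to 2, and change a free end of a different object from 2 to 3.

We have now achieved the following.

- **(C)** For $\{i,j\}=\{2,3\}$, the number of objects of out-class $i$ equals the number of objects of in-class $j$. Some object has type $22$.

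Call an object *special* if it is a connector, an irregular vertex or a released vertex. By (A2) and (A4), we can put the special objects into disjoint *segments*, each having four regular non-special vertices before the object and four after it. We choose the segments to satisfy (S1) and (S3), and so that every step goes from an out-class to the other in-class. Partners are used where necessary.

Choose also disjoint sequences $Q_{23}$ and $Q_{32}$, each of $\lfloor\beta m\rfloor$ further regular vertices of the indicated type, in which every vertex sends an arc to the next three.

Contract each segment and both sequences. A contracted vertex takes its in-class and in-neighbours from its first vertex, and its out-class and out-neighbours from its last.

The resulting digraph still satisfies (C). The equalities are preserved, because each contracted step removes one out-end and one in-end of different classes. If $t_{22}>0$, regular vertices of type $22$ remain. If $t_{22}=0$, all regular vertices of $B$ have type $23$ or $32$, so each segment has the type of its object.

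Every vertex of the contracted digraph lies in only $o(n)$ expected non-arcs. Hall's theorem and (C) therefore give a spanning union of disjoint cycles, all of whose arcs are of the two kinds $2\to3$ and $3\to2$. Take one with the fewest cycles.

Given an arc $uv$ in it, all but $o(n)$ of its arcs $u'v'$ of the same kind satisfy $u\to v'$ and $u'\to v$. These lie on the same cycle as $uv$, since otherwise two cycles could be merged. Hence all arcs of one kind lie on one cycle. A vertex of type $22$ meets both kinds, so we have a Hamilton cycle.

Expanding the contracted vertices gives a cyclic ordering that satisfies (S1)–(S3). It remains to form the groups. If there are no connectors, place $k$ consecutive triples in $Q_{23}$ and pair the other vertices.

Otherwise the connectors cut $B$ into *runs*, and $k\ge1$. Consider a run of odd length that contains neither $Q_{23}$ nor $Q_{32}$. Its third and fourth vertices are regular and form an arc of kind $2\to3$ or $3\to2$. All but $o(n)$ vertices of $Q_{32}$ or $Q_{23}$, respectively, can be inserted into that arc. Move one such vertex there, taking it from an interior position of the sequence that is divisible by three.

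After doing this for all such runs, $Q_{23}$ and $Q_{32}$ are still square paths of linear length, and at most two runs are odd. The number of odd runs has the parity of $|B|$, and hence of $k$. As $k\ge1$, it is at most $k$.

Give each odd run one triple, and give the remaining even number of triples to the run containing $Q_{23}$. In each run, place the triples consecutively inside $Q_{23}$ or $Q_{32}$, after an even number of vertices of the run. Pair all other vertices. This gives (S4), and Claim 7.2 completes the proof of Lemma 5.3. ∎

## 8 Concluding remarks

Theorem 1.2 settles the case $k=2$ of Problem 1.1 for large $n$. We have not resolved the cases $k\ge3$, even asymptotically, or the case of small $n$.

The restriction to squares is essential in Lemma 4.3. For $k=2$ the continuations of a walk depend only on its last arc, and those blocked at a given vertex are described by a single biclique of the complement. For larger $k$, the blocked continuations involve several bicliques at once. An analogue of Lemma 2.3 for that situation seems to be the main step towards the general problem.

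## References

[1] N. Alon and A. Shapira. Testing subgraphs in directed graphs. *J. Comput. System Sci.* 69 (2004), 354–382.

[2] S. Cambie and W. Cames van Batenburg. Fractional list packing for layered graphs. arXiv preprint, 2024.

[3] Y. Cheng, Z. Li, W. Sun and G. Wang. A step toward Chen-Lih-Wu conjecture. arXiv preprint, November 2025.

[4] A. Czygrinow, L. DeBiasio, H. A. Kierstead and T. Molla. An extension of the Hajnal–Szemerédi theorem to directed graphs. *Combin. Probab. Comput.* 24 (2015), 754–773.

[5] L. DeBiasio, J. Han, A. Lo, T. Molla, S. Piga and A. Treglown. Powers of Hamilton cycles in oriented and directed graphs. arXiv:2412.18336.

[6] A. Ghouila-Houri. Une condition suffisante d'existence d'un circuit hamiltonien. *C. R. Acad. Sci. Paris* 251 (1960), 495–497.

[7] J. Han. Decision problem for perfect matchings in dense $k$-uniform hypergraphs. *Trans. Amer. Math. Soc.* 369 (2017), 5197–5218.

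[8] E. Heath, J. Hyde, N. Morrison and S. Ogden. Universality for transversal powers of Hamilton cycles. arXiv:2510.18163.

[9] J. Komlós, G. N. Sárközy and E. Szemerédi. On the square of a Hamiltonian cycle in dense graphs. *Random Structures Algorithms* 9 (1996), 193–211.

[10] J. Komlós, G. N. Sárközy and E. Szemerédi. Proof of the Seymour conjecture for large graphs. *Ann. Comb.* 2 (1998), 43–60.

[11] D. Kühn, D. Osthus and A. Treglown. Hamiltonian degree sequences in digraphs. *J. Combin. Theory Ser. B* 100 (2010), 367–380.

[12] R. Lang and N. Sanhueza-Matamala. On sufficient conditions for spanning structures in dense graphs. arXiv:2110.14547.

[13] L. Lovász. Submodular functions and convexity. In *Mathematical Programming: The State of the Art*, Springer, 1983, 235–257.

[14] V. Rödl, A. Ruciński and E. Szemerédi. A Dirac-type theorem for 3-uniform hypergraphs. *Combin. Probab. Comput.* 15 (2006), 229–251.

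[15] N. Sauer and J. Spencer. Edge disjoint placement of graphs. *J. Combin. Theory Ser. B* 25 (1978), 295–302.

[16] A. Treglown. A note on some embedding problems for oriented graphs. *J. Graph Theory* 69 (2012), 330–336.

[17] A. Treglown. On directed versions of the Hajnal–Szemerédi theorem. *Combin. Probab. Comput.* 24 (2015), 873–928.

[18] Z. Wang, S. Wei and J. Yan. The exact total degree threshold for the square of a Hamilton cycle in digraphs. arXiv:2607.13831.
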